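\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dv}{\nabla\!\cdot\!}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Empirical correction without spurious stable equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Least-squares correction of a forecast model lowers its short-term error but can ruin its long-term behavior. In a model of a convection loop, Allgaier, Harris and Danforth found that correction stabilizes unstable equilibria, suppresses flow reversals and breaks the symmetry of the system. They suggested that such damage can be reduced but probably not avoided. We prove that it can be avoided, and that in the situation they describe the tendency error can be lowered further at the same time. The procedure takes any smooth model and finitely many observed averages, and builds a deterministic correction from two principal eigenfunctions. Up to an arbitrarily small tolerance, it attains the largest reduction in mean-square tendency error that any method can guarantee from those averages. The truth need not be Markovian, ergodic or hyperbolic. In the original three variables, the corrected model can be made symmetric, with every equilibrium unstable and almost every trajectory reversing infinitely often. With one auxiliary variable per average, it has no attractors, and almost every trajectory reproduces the prescribed averages of the state exactly. The results are analytical and concern tendency error rather than long-lead skill.
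\end{abstract}

\maketitle

\section{Introduction}

A model of the atmosphere should predict the near future, and it should behave like the real system when left to run. Statistical corrections are usually fitted to the first task. The method of Leith \cite{leith}, developed in \cite{delsole,danforth}, replaces a model tendency $M(x)$ by $M^+(x)=M(x)+b+Lx'$, where $x'$ is the anomaly. The bias $b$ and the matrix $L$ are chosen to reduce the mean-square \textsl{tendency error}
\begin{equation}
\E(M^+)=\big\langle|\dot X-M^+(X)|^2\big\rangle ,
\end{equation}
where $X(t)$ is the true state expressed in model variables. Recent versions learn a nonlinear correction \cite{levine}, and Bach \cite{bach} has analyzed what their training data measure.

Allgaier, Harris and Danforth \cite{ahd} applied Leith's method to the three-variable Ehrhard--M\"uller model of a thermosyphon \cite{em}. Forecasts improved, but three defects appeared:
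\begin{itemize}
\item[1)] The unstable convective equilibria became attracting.
\item[2)] An open set of states never reversed.
\item[3)] The two directions of flow were no longer symmetric.
\end{itemize}
Fitting separate corrections in different regions improved the forecasts again and shrank the trapped set. The stable equilibria survived, and the authors regarded them as a cost of accuracy.

Later work has approached long-term behavior in several ways. Training losses can penalize a wrong invariant measure \cite{jiang,schiff}. Errors in long-term statistics can be bounded when the learned model is accurate and the true dynamics are hyperbolic or an ergodic diffusion \cite{park,zhang}. Closest to our aim, Myerscough, Frank and Leimkuhler \cite{mfl} use a thermostat to impose observed averages, and Giorgini \cite{giorgini} constructs stochastic closures that preserve a learned density. Both assess the temporal behavior numerically. Brolly \cite{brolly} proves that long-lead least-squares training suppresses variance, and argues that stochastic closures are essential. We know of no earlier procedure that is proved both to lower the error of an arbitrary deterministic model and to remove its spurious equilibria and trapped states.

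The present study gives such a procedure. Its error reduction is minimax optimal (Theorem~\ref{t:error}). It strictly improves a Leith-corrected model whenever the truth visits the basin of a spurious stable equilibrium (Corollary~\ref{c:strict}). It also removes the three defects, either in the original variables (Theorems~\ref{t:rate} and~\ref{t:full}) or with auxiliary variables that fix the long-run averages (Theorem~\ref{t:thermo}).

The tools are borrowed. Tilted operators come from large deviation theory \cite{dv,ct}. Our two eigenfunctions, and one-sided bounds on their logarithms, are familiar in viscous weak KAM theory \cite{evans,anan}. The optimal gain is a minimal action in the sense of Mather \cite{mather}, for a Lagrangian whose link with recurrence is studied in \cite{ffr}. Action matching \cite{am} also exploits the fact that the gradient part of a velocity can be fitted without observing velocities, and our minimax statement has the form of robust Bayes duality \cite{gd}. The volume argument follows Rantzer \cite{rantzer}, and the auxiliary variables form a Nos\'e--Hoover thermostat \cite{hoover,bk}. What is new is the comparison with the input model along every true path, and its combination with dynamical guarantees.

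Section~\ref{s:proc} defines the procedure and Sec.~\ref{s:err} bounds its error. Section~\ref{s:toy} treats the dynamics of the thermosyphon model, and Sec.~\ref{s:conc} discusses the scope of the results. No simulations are reported.

\section{Empirical Correction}\label{s:proc}

The procedure has three steps: (A) training, (B) symmetrization and (C) spectral correction.

The state space is a closed box $Q\subset\mathbb R^N$, centered at the origin, with diameter $\ell$. We call a function or vector field on $Q$ \textsl{smooth} if its extension by reflection in the faces is $C^\infty$. Functions are extended evenly, and the normal component of a field changes sign. Smooth objects therefore live on a torus. The flow of a smooth field maps $Q$ onto itself, and integration by parts has no boundary terms. In applications the truth stays away from the faces, and a model may be cut off near them without changing its error.

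A \textsl{path} $X(t)$ in $Q$ is absolutely continuous with locally square-integrable derivative. We write $\langle\cdot\rangle_T$ for the average over $0\le t\le T$, and $\E_T$ for the corresponding tendency error. A \textsl{stationary truth} is a stationary random path for which $\langle|\dot X|^2\rangle_1$ has finite expectation. For such a truth, $\langle\cdot\rangle$ and $\E$ denote the expectations of $\langle\cdot\rangle_T$ and $\E_T$. No equation of motion is assumed.

\subsection{Training}

Choose $K$ statistics of the state $x$ and its velocity $v$,
\begin{equation}
s_j(x,v)=\phi_j(x)+g_j(x)\cdot v ,
\end{equation}
with $\phi_j$ and $g_j$ smooth. Examples are moments, smoothed occupation times of regimes, and the products in Leith's regression. Training consists of estimating the vector $\langle s\rangle$.

Let $n>0$ be a smooth probability density and $F$ a smooth field with $\dv(nF)=0$. The flow of $F$ started from $n$ is a stationary truth with statistics
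\[
a(n,F)=\int_Q s(x,F(x))\,n(x)\,dx .
\]
Let $\mathcal A$ be the set of all these vectors. Let $a^\circ\in\mathcal A$ be the one with $n$ uniform and $F=0$.

\begin{lemma}\label{l:A}
The set $\mathcal A$ is convex and open in its affine hull. Its closure contains the statistics of every stationary truth.
\end{lemma}

\begin{proof}
The statistics and the constraints are affine in the pair $(n,nF)$, so $\mathcal A$ is convex. Since $n$ is bounded below, a segment between two admissible pairs can be prolonged slightly past either end. Hence every point of $\mathcal A$ is relatively interior.

For a stationary truth, define a measure $\mu$ and a vector measure $j$ by $\int\phi\,d\mu=\langle\phi(X)\rangle$ and $\int g\cdot dj=\langle g(X)\cdot\dot X\rangle$. Stationarity gives $\int\nabla\zeta\cdot dj=0$ for all smooth $\zeta$. Reflect $\mu$ and $j$ onto the torus and convolve them with the heat kernel. This gives admissible pairs $(n,nF)$ whose statistics converge to $\langle s\rangle$.
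\end{proof}

A finite record, closed up by a segment and given a uniformly random phase, is a stationary truth. If $a^{\rm obs}$ is its vector of statistics, then Lemma~\ref{l:A} shows that
\begin{equation}\label{e:shift}
a=(1-\lambda)a^{\rm obs}+\lambda a^\circ
\end{equation}
belongs to $\mathcal A$ for every $0<\lambda<1$. From now on the \textsl{target} $a\in\mathcal A$ is fixed.

\subsection{Symmetrization}

Let $A$ be a diagonal matrix with entries $\pm1$ that is a symmetry of the system. If none is known, take $A=I$. Given any bounded model $M^+$, put
\[
M^{\rm s}(x)=\tfrac12\big[M^+(x)+AM^+(Ax)\big].
\]
If $X$ and $AX$ have the same law, the two fields being averaged have the same error. The parallelogram law then gives the known identity \cite{elesedy}
\begin{equation}\label{e:sym}
\E(M^{\rm s})=\E(M^+)-\big\langle|M^{\rm s}-M^+|^2\big\rangle .
\end{equation}
Smooth symmetric fields approximate $M^{\rm s}$ arbitrarily well in mean square. We take one as the \textsl{base model} $f$, so that $f(Ax)=Af(x)$. This smoothing allows the region-dependent corrections of \cite{ahd} as inputs.

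We include the mirror image of each statistic in the list, so that $s(Ax,Av)=\Pi s(x,v)$ for a permutation matrix $\Pi$ with $\Pi^2=I$. Averaging the record with its mirror image gives $\Pi a=a$. The first statistic $s_1$ is taken to be invariant, with $\Pi$ fixing the first coordinate. In Sec.~\ref{s:toy} it will count reversals.

\subsection{Spectral correction}

Fix $0<\eps\le1$. For $\theta\in\mathbb R^K$ put $W=\sum_j\theta_j\phi_j$ and $G=\sum_j\theta_jg_j$. Consider the operator
\begin{equation}
\mathcal L_\theta=(\eps\nabla+G)\cdot(\eps\nabla+G)+f\cdot(\eps\nabla+G)+W
\end{equation}
on the torus. We use the standard consequences of the Krein--Rutman theorem for elliptic operators. There is a simple real eigenvalue $c(\theta)$ with a positive eigenfunction $e^{u/\eps}$. The adjoint has a positive eigenfunction $e^{w/\eps}$ with the same eigenvalue. Positive eigenfunctions are unique up to scale, and these objects depend smoothly on $\theta$.

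By uniqueness, $u$ and $w$ are even across the faces. We normalize them so that $\rho=e^{(u+w)/\eps}$ is a probability density on $Q$. With
\[
p=G+\nabla u,\qquad q=G-\nabla w,
\]
the two eigenvalue equations read
\begin{align}
\eps\dv p+f\cdot p+|p|^2+W&=c,\label{e:p}\\
-\eps\dv(q+f)+f\cdot q+|q|^2+W&=c.\label{e:q}
\end{align}

For $0\le\delta\le1$, let $\theta_\delta$ be $\theta$ with its first component increased by $\delta$. Let $u_\delta$, $p_\delta$ and $c_\delta$ belong to $\theta_\delta$. The corrected model is
\begin{equation}\label{e:model}
M_\delta=f+p_\delta+q .
\end{equation}
Put $V_\delta=u_\delta+w$ and $k=c_\delta-c$, so that $p_\delta-q=\nabla V_\delta+\delta g_1$. Subtracting Eq.~(\ref{e:q}) from Eq.~(\ref{e:p}) at $\theta_\delta$ gives
\begin{equation}\label{e:div}
\eps\dv M_\delta+M_\delta\cdot\nabla V_\delta=k-\delta\,s_1(x,M_\delta).
\end{equation}
For $\delta=0$ this says that $\dv(\rho M_0)=0$. Thus $M_0$ preserves $\rho$, and its statistics $a_\theta=a(\rho,M_0)$ lie in $\mathcal A$.

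It remains to choose $\theta$. Below, $C$ denotes constants that depend only on $Q$, $f$, the list of statistics and $a$. They do not depend on $\eps$ or $\delta$.

\begin{lemma}\label{l:cal}
The function $c$ is convex, with gradient $a_\theta$. The function $c(\theta)-\theta\cdot a$ has a minimizer with $|\theta|\le C$ and $\Pi\theta=\theta$. For this $\theta$ we have $a_\theta=a$ and $k\ge\delta a_1$, and $M_\delta(Ax)=AM_\delta(x)$.
\end{lemma}

\begin{proof}
Mark with hats the objects belonging to a second parameter $\hat\theta$. The difference of two copies of Eq.~(\ref{e:p}) is
\begin{multline*}
\hat c-c=\eps\dv(\hat p-p)+(f+2p)\cdot(\hat p-p)\\
+|\hat p-p|^2+\hat W-W .
\end{multline*}
Integrate against $\rho$. Since $\eps\nabla\log\rho=p-q$, the first two terms give $\int M_0\cdot(\hat p-p)\rho$. Since $\dv(\rho M_0)=0$, this equals $\int M_0\cdot(\hat G-G)\rho$. Therefore
\begin{equation}\label{e:convex}
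\hat c-c=(\hat\theta-\theta)\cdot a_\theta+\int|\hat p-p|^2\rho ,
\end{equation}
which proves the first assertion.

Next, take any admissible pair $(n,F)$. Integrating Eq.~(\ref{e:p}) against $n$ gives
\[
c=\int\big[(f-\eps\nabla\log n)\cdot p+|p|^2+W\big]n .
\]
Also $\theta\cdot a(n,F)=\int(W+F\cdot p)n$, because $\int F\cdot\nabla u\,n=0$. Subtracting and completing the square,
\begin{equation}\label{e:coerce}
c(\theta)\ge\theta\cdot a(n,F)-\frac14\int|f-F-\eps\nabla\log n|^2n .
\end{equation}

Let $S$ be the linear space parallel to the affine hull of $\mathcal A$. By Lemma~\ref{l:A}, there are finitely many pairs whose statistics have a convex hull containing a relative neighborhood of $a$. Applying Eq.~(\ref{e:coerce}) to them gives
\[
c(\theta)-\theta\cdot a\ge|\theta|/C-C\qquad(\theta\in S).
\]
The left side vanishes at $\theta=0$. It therefore has a minimizer in $S$, of norm at most $C^2$. At that point its gradient $a_\theta-a$ lies in $S$ and is orthogonal to $S$, so it is zero. By convexity the point is a minimizer over $\mathbb R^K$.

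The substitution $x\mapsto Ax$ shows that $c(\Pi\theta)=c(\theta)$. Hence $(\theta+\Pi\theta)/2$ is also a minimizer, and we use it. The operators at $\theta$ and $\theta_\delta$ then commute with this substitution. By uniqueness $u_\delta$ and $w$ are invariant, so $M_\delta$ is symmetric. Finally, $k\ge\delta a_1$ follows from Eq.~(\ref{e:convex}).
\end{proof}

The correction is thus obtained by minimizing a convex function of $K$ variables. The value and gradient of that function come from two linear eigenproblems. We use this $\theta$ in all that follows.

\section{Error Statistics}\label{s:err}

The benchmark for the procedure is
\begin{equation}
\Gamma(a)=\inf\big\{\E(f):\ X\text{ stationary},\ \langle s\rangle=a\big\}.
\end{equation}
This is the amount of error in $f$ that the observed averages force. Errors are nonnegative, so no forecast method can guarantee a reduction larger than $\Gamma(a)$ for all truths with these averages. That limit applies equally to methods with noise or memory, and to methods that ignore long-term behavior. We show that $M_\delta$ attains it as $\eps,\delta\to0$.

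\subsection{A one-sided bound}

Second derivatives of $u$ and $w$ may grow as $\eps\to0$. They can do so in only one direction.

\begin{lemma}\label{l:semi}
Each of the functions $z=u_\delta$ and $z=w$ satisfies $D^2z\ge-CI$ and $|\nabla z|\le C$. In particular, $|M_\delta|\le C$.
\end{lemma}

\begin{proof}
Equations (\ref{e:p}) and (\ref{e:q}) have the form
\[
\eps\Delta z+\beta\cdot\nabla z+|\nabla z|^2+U=\text{const},
\]
with $\beta=\pm(f+2G)$. Since $\theta$ is bounded and $\eps\le1$, both $\beta$ and $U$ are bounded in $C^2$.

Let $-m$ be the minimum of $\partial_e^2z$ over the torus and over unit vectors $e$. Periodicity gives $m\ge0$. Along the $i$th coordinate direction, $\partial_iz$ vanishes on both faces of $Q$ and has derivative at least $-m$. Its modulus is therefore at most $m$ times the side length, and so $|\nabla z|\le m\ell$.

Where the minimum is attained,
\[
(D^2z)e=-me,\quad \nabla\partial_e^2z=0,\quad \Delta\partial_e^2z\ge0 .
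\]
Differentiating the equation twice in the direction $e$ gives, at that point,
\[
2m^2-2m\,e\cdot\partial_e\beta+\partial_e^2\beta\cdot\nabla z+\partial_e^2U\le0 .
\]
Consequently
\[
2m^2\le\big(2\|D\beta\|_\infty+\ell\|D^2\beta\|_\infty\big)m+\|D^2U\|_\infty ,
\]
which bounds $m$.
\end{proof}

\subsection{Error reduction}

\begin{theorem}\label{t:error}
For every path and every $T>0$,
\begin{multline}\label{e:main}
\E_T(M_\delta)\le\E_T(f)-\Gamma(a)+C\big(\eps+\delta+T^{-1}\big)\\
+2(\theta+\theta_\delta)\cdot\big(a-\langle s\rangle_T\big).
\end{multline}
In particular, every stationary truth with $\langle s\rangle=a$ satisfies
\begin{equation}\label{e:stat}
\E(M_\delta)\le\E(f)-\Gamma(a)+C(\eps+\delta).
\end{equation}
\end{theorem}

\begin{proof}
Insert Eq.~(\ref{e:model}) and use
\[
|p_\delta+q|^2=2|p_\delta|^2+2|q|^2-|p_\delta-q|^2 .
\]
Equations (\ref{e:p}) and (\ref{e:q}) then give, for all $x$ and $v$,
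\begin{align}
|v-M_\delta|^2&-|v-f|^2=-2v\cdot\nabla(u_\delta-w)\nonumber\\
&+2\big[c+c_\delta-(\theta+\theta_\delta)\cdot s(x,v)\big]\nonumber\\
&-|p_\delta-q|^2-2\eps\dv(p_\delta-q-f).\label{e:id}
\end{align}

We first apply this identity to the model's own climate. Take $\delta=0$ and $v=M_0(x)$, and integrate against $\rho$. The first term on the right integrates to zero. Also $p-q=\nabla V_0$ and $-\eps\int\rho\,\Delta V_0=\int\rho|\nabla V_0|^2$. We obtain
\begin{multline*}
-\int|M_0-f|^2\rho=4(c-\theta\cdot a)\\
+\int|\nabla V_0|^2\rho+2\eps\int\rho\,\dv f .
\end{multline*}
The flow of $M_0$ started from $\rho$ is a stationary truth with statistics $a$. Hence $\int|M_0-f|^2\rho\ge\Gamma(a)$, and
\[
4(c-\theta\cdot a)\le-\Gamma(a)+C\eps .
\]
Integrating Eq.~(\ref{e:div}) against $e^{V_\delta/\eps}$ shows that $k$ is $\delta$ times an average of $s_1(x,M_\delta)$. By Lemma~\ref{l:semi}, $k\le C\delta$. Therefore
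\begin{align*}
2\big[c+c_\delta-(\theta+\theta_\delta)\cdot a\big]&=4(c-\theta\cdot a)+2(k-\delta a_1)\\
&\le-\Gamma(a)+C(\eps+\delta).
\end{align*}

The last line of Eq.~(\ref{e:id}) is at most $C\eps$, because Lemma~\ref{l:semi} gives
\[
\dv(p_\delta-q-f)=\Delta u_\delta+\Delta w+\delta\dv g_1-\dv f\ge-C .
\]

Now put $x=X(t)$ and $v=\dot X(t)$ in Eq.~(\ref{e:id}), and average in time. The first term on the right is a time derivative. It contributes at most $C/T$, since $u_\delta-w$ has bounded gradient. This proves Eq.~(\ref{e:main}). Taking expectations and letting $T\to\infty$ proves Eq.~(\ref{e:stat}).
\end{proof}

Equation (\ref{e:main}) holds on any verification record, including a piecewise linear interpolant of an analysis. The training data enter its last term only through the error in $K$ averages.

The shift (\ref{e:shift}) is harmless, even though $\theta$ may grow as $\lambda\to0$. Equation (\ref{e:coerce}) with $n$ uniform and $F=0$, together with $c-\theta\cdot a\le0$, gives $4\theta\cdot(a^\circ-a)\le\|f\|_\infty^2$. Hence
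\begin{equation}\label{e:price}
4\theta\cdot(a-a^{\rm obs})\le\frac{\lambda}{1-\lambda}\|f\|_\infty^2 .
\end{equation}

\subsection{Results}

The gain is strictly positive when the input model is inconsistent with the true climate.

\begin{corollary}\label{c:strict}
Let the truth be stationary and symmetric in law, and let it stay in a compact subset of the interior of $Q$. Let $M^+$ be a bounded measurable model. Suppose that
\[
D=|\langle M^+\cdot\nabla\zeta\rangle|>0
\]
for some smooth $\zeta$ with $|\nabla\zeta|\le1$. For every $\tau>0$ there are a base model and a target such that
\[
\E(M_\delta)\le\E(M^+)-D^2/2+\tau
\]
for all sufficiently small $\eps$ and $\delta$. The list of statistics may include any further finite set.
\end{corollary}

\begin{proof}
Put $d^2=\langle|M^{\rm s}-M^+|^2\rangle$. Symmetrization gains $d^2$ by Eq.~(\ref{e:sym}), and $|\langle M^{\rm s}\cdot\nabla\zeta\rangle|\ge D-d$.

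Include $f\cdot\nabla\zeta$ among the statistics, and call its target $a_\zeta$. Every stationary truth has $\langle\dot X\cdot\nabla\zeta\rangle=0$. One that meets the target therefore has $a_\zeta=\langle(f-\dot X)\cdot\nabla\zeta\rangle$. By the Cauchy--Schwarz inequality, $\Gamma(a)\ge a_\zeta^2$.

Choose $f$ close to $M^{\rm s}$ in mean square. Then use Eq.~(\ref{e:shift}) with $a^{\rm obs}=\langle s\rangle$ and $\lambda$ small. By Eqs.~(\ref{e:main}) and (\ref{e:price}), the total gain is at least
\[
d^2+\max(D-d,0)^2\ge D^2/2,
\]
up to terms that tend to zero as these choices are refined and then $\eps,\delta\to0$.
\end{proof}

Suppose that $M^+$ has an asymptotically stable equilibrium and is locally Lipschitz on its basin. Suppose also that the truth spends a positive fraction of its time in that basin, away from the equilibrium itself. The converse Lyapunov theorem \cite{wilson} gives a $C^\infty$ proper function on the basin that strictly decreases along all nonconstant orbits. Flatten it smoothly above a high level, cut it off outside the range of the truth, and rescale it. The result is a function $\zeta$ with $\langle M^+\cdot\nabla\zeta\rangle<0$.

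This is the situation reported in \cite{ahd}, where the trapped initial states were themselves drawn from the analysis. The stable equilibria are therefore evidence that the error can still be reduced.

The procedure can also match any smooth competitor $F$. The function $|v-f|^2-|v-F|^2$ is affine in $v$, so it is an admissible statistic. When it is in the list and the target is its true mean, $\Gamma(a)\ge\E(f)-\E(F)$. Equation (\ref{e:stat}) then gives $\E(M_\delta)\le\E(F)+C(\eps+\delta)$. In a perfect model scenario, where $F$ is the true tendency, the error can thus be made arbitrarily small.

Finally, let $x^M$ be the forecast of a smooth model $M$ started at $X(0)$. For a stationary truth, the mean of $|X(t)-x^M(t)|^2$ is $t^2\E(M)+o(t^2)$, because difference quotients of $X$ converge to $\dot X$ in mean square. A strict gain in $\E$ lowers the root mean square forecast error at all sufficiently short lead times.

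\section{Toy Climate Model}\label{s:toy}

We now take $N=3$ and $A=\mathrm{diag}(-1,-1,1)$. The variable $x_1$ is the mean velocity around the loop, and a flow reversal changes its sign. The base model may be any smoothed and symmetrized correction of the Ehrhard--M\"uller equations. We use nothing else about those equations except in choosing $s_1$.

\subsection{Counting reversals}

Let $\omega$ be a smooth even probability density supported in a narrow interval $(-\eta,\eta)$. For a trajectory $x(t)$ put
\begin{equation}
R(t)=\int_0^t\omega(x_1)\,|\dot x_1|\,dt' .
\end{equation}
By the area formula, $R(t)$ is the number of crossings of the level $x_1=y$, averaged over $y$ with weight $\omega$. A monotone passage through the layer $|x_1|<\eta$ counts once. Motion outside the layer counts nothing.

In the Ehrhard--M\"uller model $\dot x_1$ is a positive multiple of $x_2-x_1$, so the direction of a reversal is the sign of $x_2$. Let $\kappa(x)$ be a smoothed version of that sign, vanishing near $\partial Q$, with $|\kappa|\le1$ and $\kappa(Ax)=-\kappa(x)$. We choose
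\begin{equation}
s_1(x,v)=\kappa(x)\,\omega(x_1)\,v_1 ,
\end{equation}
and write $\nu=a_1$ for its target, which we assume to be positive. If $\kappa$ equals the sign of $\dot X_1$ whenever the truth is in the layer, the mean of $s_1$ is exactly the true reversal rate in the sense of $R$. Along every trajectory, $\int_0^ts_1\,dt'\le R(t)$.

\subsection{Matching qualitative dynamics}

Lemma~\ref{l:cal} has already restored the symmetry. The other two defects are removed by Eq.~(\ref{e:div}), which forces volumes to grow around any trajectory that reverses too seldom.

\subsubsection{Equilibria and the reversal rate}

\begin{theorem}\label{t:rate}
Let $0<\delta\le1$.
\begin{itemize}
\item[(a)] Every equilibrium of $M_\delta$ is linearly unstable. The trace of its Jacobian is at least $\delta\nu/\eps$.
\item[(b)] For all $t,y>0$,
\[
R(t)\ge\nu t-(C+\eps y)/\delta ,
\]
except for initial states filling at most a fraction $e^{-y}$ of $Q$.
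\item[(c)] For almost every initial state,
\[
\liminf_{t\to\infty}R(t)/t\ge\nu .
\]
\end{itemize}
\end{theorem}

\begin{proof}
At an equilibrium $s_1(x,M_\delta)=0$. Equation (\ref{e:div}) becomes $\eps\dv M_\delta=k\ge\delta\nu$, which proves (a).

Let $\Lambda_t(x)$ be the Jacobian determinant of the time-$t$ flow. Liouville's formula and Eq.~(\ref{e:div}) give
\begin{align}
\eps\log\Lambda_t&=kt-\delta\int_0^ts_1\,dt'-V_\delta(x(t))+V_\delta(x(0))\nonumber\\
&\ge\delta\,[\nu t-R(t)]-C,\label{e:vol}
\end{align}
where Lemma~\ref{l:semi} bounds the oscillation of $V_\delta$. Wherever (b) fails, $\Lambda_t>e^y$. The flow maps $Q$ onto itself, so $\Lambda_t$ has mean one over $Q$. Markov's inequality proves (b).

For (c), apply (b) at integer times $t\ge2$ with $y=2\log t$. Then use the Borel--Cantelli lemma and the monotonicity of $R$.
\end{proof}

In particular, the states that remain outside the layer for a time $t$ fill at most a fraction $\exp[(C-\delta\nu t)/\eps]$ of $Q$. An allowance of order $\delta$ in the error therefore buys escape in a time of order $1/(\delta\nu)$, uniformly in $\eps$.

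\subsubsection{Reversals of full amplitude}

The count $R$ does not distinguish full reversals from small oscillations inside the layer. A variant of the correction guarantees full reversals, still in three variables.

\begin{theorem}\label{t:full}
Let $O$ be a nonempty open set in the interior of $Q$, such as a small ball around one convective state. For every $\tau>0$ there is a smooth symmetric field $\widetilde M$, with $\|\widetilde M-M_0\|_\infty<\tau$, that has the following properties. Every equilibrium is linearly unstable. Almost every trajectory enters both $O$ and $AO$ at arbitrarily large times.
\end{theorem}

By the triangle inequality, the root mean square tendency errors of $\widetilde M$ and $M_0$ differ by less than $\tau$ on every path.

\begin{proof}
\textsl{Step 1: a connecting curve.} We use the classical argument that recurrence gives controllability \cite{lobry}. Fix a small $\tau_1>0$. Consider piecewise smooth curves $\gamma$ in the interior of $Q$ that start in $O$ and satisfy
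\begin{equation}\label{e:ctrl}
\sup|\dot\gamma-M_0(\gamma)|<\tau_1 .
\end{equation}
Their endpoints form a nonempty open set $Z$.

Let $z$ be an interior point of $Q$ in the closure of $Z$. Since $M_0$ preserves $\rho$, recurrent points are dense, so $Z$ contains one as close to $z$ as we please. Follow its orbit until it returns to a point $z_1$ close to $z$, after a time greater than one. Over the last unit of time, add a displacement that grows linearly from zero to $z-z_1$. If $z_1$ is close enough to $z$, the curve stays in the interior and satisfies Eq.~(\ref{e:ctrl}). Thus $z\in Z$.

By connectedness, $Z$ is the whole interior. There is therefore a curve $\gamma:[0,t_1]\to Q$ from $O$ to $AO$ that satisfies Eq.~(\ref{e:ctrl}). We may smooth it. By general position in three dimensions, a $C^1$-small change also makes it embedded and disjoint from $A\gamma$.

\textsl{Step 2: making the curve an orbit.} Put $j(t)=\rho(\gamma)[\dot\gamma-M_0(\gamma)]$. Prolong $\gamma$ slightly at both ends, and cut $j$ off smoothly on the added pieces. Split $j$ into parts tangent and normal to the curve, and put $\tilde j=j_\perp+j_\parallel/2$.

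For $x$ near the curve, let $\gamma(t(x))$ be its nearest point and put $y=x-\gamma(t(x))$. Let $\zeta$ be a fixed cutoff, equal to one near zero and vanishing beyond one. For small $r$ define
\[
J_1=\nabla\times\big[\zeta(|y|/r)\;\tilde j(t(x))\times y\big].
\]
On the curve, $y=0$ and $Dy$ is the projection $P$ onto the normal plane. There $J_1=2\tilde j-P\tilde j=j$. Throughout the tube, $|J_1|\le C_0|j(t(x))|+O(r)$ with an absolute constant $C_0$.

For small $r$ the tube lies in the interior of $Q$ and misses its mirror image. The field $J(x)=J_1(x)+AJ_1(Ax)$ is then smooth, symmetric and divergence free, and $\gamma$ is an orbit of $M_0+J/\rho$ on $[0,t_1]$. Choosing $\tau_1$ and then $r$ small gives $|J/\rho|<\tau/2$.

\textsl{Step 3: forcing returns.} Take a small closed ball $B\subset O$ around $\gamma(0)$. We may assume that $M_0+J/\rho$ does not vanish on $B$, and that its flow carries $B$ into $AO$ in time $t_1$. Let $\chi\ge0$ be a nonzero smooth invariant function supported in $B\cup AB$.

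Append $\chi$ to the list of statistics with coefficient zero, which leaves $M_0$ unchanged. Form $M_\delta$ by increasing this coefficient instead of the first. Equation (\ref{e:convex}) gives $k\ge\delta\int\chi\rho>0$. Put
\[
\widetilde M=M_\delta+e^{-V_\delta/\eps}J .
\]
As $\delta\to0$ with $\eps$ fixed, $\widetilde M\to M_0+J/\rho$ in $C^1$. Fix $\delta>0$ so small that $\|\widetilde M-M_0\|_\infty<\tau$ and both properties of $B$ persist. By symmetry, the flow also carries $AB$ into $O$.

Since $\dv J=0$, Eq.~(\ref{e:div}) gives
\[
\eps\dv\widetilde M+\widetilde M\cdot\nabla V_\delta=k-\delta\chi .
\]
There are no equilibria in the support of $\chi$, so every equilibrium has trace $k/\eps>0$. The volume argument of Theorem~\ref{t:rate} shows that, along almost every trajectory, the time average of $\chi$ has lower limit at least $k/\delta>0$. Such a trajectory visits $B\cup AB$ at arbitrarily large times. Each visit is followed, a time $t_1$ later, by a visit to the opposite one of $O$ and $AO$.
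\end{proof}

\subsubsection{Long-run averages}

The model $M_0$ has the right statistics in an ensemble drawn from $\rho$. It need not be ergodic, so single trajectories may have other averages. A thermostat removes this possibility without any need for ergodicity. This part holds in every dimension.

Put $\psi_j(x)=s_j(x,M_0(x))-a_j$. By Lemma~\ref{l:cal}, $\int\psi_j\rho=0$. The elliptic equation $\dv(\rho\nabla h_j)=\rho\psi_j$ therefore has a unique smooth solution with mean zero. For $\sigma>0$ consider the deterministic system
\begin{equation}\label{e:thermo}
\dot x=M_0(x)+\sigma\sum_{j=1}^K\xi_j\nabla h_j(x),\qquad \dot\xi=\sigma\psi(x).
\end{equation}

\begin{theorem}\label{t:thermo}
System (\ref{e:thermo}) has the following properties.
\begin{itemize}
\item[(a)] It is symmetric under $(x,\xi)\mapsto(Ax,\Pi\xi)$.
\item[(b)] It has no compact invariant set that attracts a neighborhood. In particular it has no asymptotically stable equilibrium or cycle.
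\item[(c)] For almost every initial state, as $t\to\infty$,
\[
\frac1t\int_0^ts\big(x,M_0(x)\big)\,dt'=a+O\!\left(\frac{\sqrt{\log t}}{\sigma t}\right).
\]
\item[(d)] If $\xi$ is initialized as an independent standard Gaussian vector, the expected tendency error of $x$ is
\[
\E(M_0)+\sigma^2\sum_j\big\langle|\nabla h_j|^2\big\rangle .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Solutions exist for all time because $\dot\xi$ is bounded. We have $\psi(Ax)=\Pi\psi(x)$, and hence $h(Ax)=\Pi h(x)$ by uniqueness. This proves (a).

Multiply the vector field by $\rho(x)e^{-|\xi|^2/2}$. The divergence in $x$ of the product is $\sigma\rho\,e^{-|\xi|^2/2}\,\xi\cdot\psi$, and its divergence in $\xi$ is the negative of this. The flow therefore preserves a finite measure with positive density.

Suppose a compact invariant set attracts an open neighborhood. Almost every point of that neighborhood is recurrent, and so lies in the set. The rest of the neighborhood is open and null, hence empty. The set is then both open and closed in $Q\times\mathbb R^K$, which is impossible. This proves (b).

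The average in (c) differs from $a$ by exactly $[\xi(t)-\xi(0)]/(\sigma t)$. Under the invariant probability measure, $\xi(t)$ is standard Gaussian at every time. By the Borel--Cantelli lemma, $|\xi(t)|=O(\sqrt{\log t})$ almost surely along integer times. The bound on $\dot\xi$ extends this to all times.

Finally, (d) follows by expanding the square, since $\xi$ has mean zero and identity covariance.
\end{proof}

For statistics of the state alone, (c) gives the long-run averages exactly. For those that involve velocity, replacing $M_0(x)$ by $\dot x$ changes the time average by $O(\sigma)$ in root mean square under the invariant measure, with $\eps$ fixed.

Suppose the list contains a smoothed indicator of each flow regime, with positive targets. Then almost every trajectory spends the prescribed fraction of its time in each regime, and so switches between them infinitely often.

\subsection{Results}

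We have obtained three deterministic models, all exactly symmetric.
\begin{itemize}
\item[(1)] The model $M_\delta$ has only unstable equilibria. Almost every trajectory has a crossing rate of at least $\nu$, with an explicit bound on the waiting time.
\item[(2)] The model $\widetilde M$ has only unstable equilibria. Almost every trajectory makes infinitely many full reversals.
\item[(3)] System (\ref{e:thermo}) has no attractors. Almost every trajectory has the prescribed regime occupation times and other state averages.
\end{itemize}
Each attains the optimal guaranteed gain $\Gamma(a)$ within any tolerance. Under the hypothesis of Corollary~\ref{c:strict}, each can be chosen to have strictly smaller tendency error than the Leith-corrected model from which it was built.

\section{Concluding Discussion}\label{s:conc}

The three defects found in \cite{ahd} are not a necessary cost of minimizing tendency error. We close with the reason for this and with the limits of the result.

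\subsection{Accuracy vs.\ recurrence}

A stationary truth descends any potential as much as it climbs it. A model with a spurious stable equilibrium only descends the corresponding Lyapunov function. That discrepancy is a systematic tendency error, which a linear correction may be unable to remove. The eigenfunctions remove it, and Eq.~(\ref{e:id}) converts the removal into a gain. For a fixed set of observed averages, requiring sound dynamics in the senses above leaves the best guaranteed gain unchanged.

\subsection{Tendency error vs.\ long-lead skill}

Our guarantee concerns the quantity that Leith's regression minimizes. It does not show that anomaly correlation stays above a given threshold for longer. It is also consistent with \cite{brolly}: at long lead times, squared error does favor forecasts that contract toward the mean.

Nor do we control Lyapunov exponents or the fine geometry of the true attractor. The three-variable models may possess a stable cycle that reverses more often than the truth. System (\ref{e:thermo}) excludes attracting cycles, but its invariant density is smooth where the true one may be fractal. The last small parameters in Theorems~\ref{t:full} and~\ref{t:thermo} are chosen after $\eps$, and the associated waiting times may be long. Only Theorem~\ref{t:rate} gives a time scale that is uniform in $\eps$.

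\subsection{Toy vs.\ operational models}

The procedure needs the values of a model, a list of averages and any known symmetry. It needs no estimate of the true density. It does require elliptic eigenproblems on the state space, which are accessible for three variables but not for an operational model. In higher dimension the potentials would have to be approximated. The error bound would still hold for any approximation that satisfies the pointwise upper bound derived from Eq.~(\ref{e:id}), and that inequality can be checked without further observations. Finding such approximations efficiently remains open.

\end{document}
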